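# Loss of exact quantization in the noisy anomalous Floquet-Anderson insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous Floquet-Anderson insulator pumps one particle per cycle along its edge. Numerical work has suggested that this number stays exactly quantized when the timing of the drive is noisy. We prove that it does not. For the standard five-step drive with two-dimensional disorder of any strength, the long-time pumped charge can be an integer only at isolated values of the noise amplitude $W_T$. We also establish the protection that does hold. If the noiseless drive is localized, the long-time error is $O(W_T^2)$, and it drops to $o(W_T^2)$ after averaging over two perpendicular orientations of the sample. When disorder acts only in the last step, we obtain the charge in closed form at all times. Its limit is $1-\pi^4W_T^4/144+\cdots$, and its transient shows the scaling previously taken as evidence of exact quantization.

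*Introduction* – A periodic drive can produce chiral edge states even when all bulk bands are trivial [1]. Disorder can then localize the entire bulk. The result is the anomalous Floquet-Anderson insulator (AFAI), whose filled edge pumps an integer charge per cycle [2]. Any real drive is noisy, and noise destroys localization, so it is important to know how much of this quantization remains.

Timms, Sieberer and Kolodrubetz [3] found that, under timing noise, the pumped charge reaches a plateau whose lifetime diverges with system size. They argued that the plateau is exactly quantized in a finite region of disorder and noise strengths. Berg, Alvermann and Fehske [4] simulated a related model with two-dimensional disorder. They saw the deviation from an integer fall as $1/N$ after $N$ cycles and extrapolated to exact quantization. Other work has treated quasiperiodic perturbations [5] and the decay of individual edge modes [6]. To our knowledge, neither exact quantization nor an error bound has been proved at nonzero noise.

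Here we show that the model of Ref. [3] has no quantized phase at nonzero noise, for any disorder strength. We replace exact quantization by error bounds that hold for arbitrarily long observation times.

Several ingredients come from earlier work. The noise-averaged superoperator is that of Refs. [3,7]. Wampler *et al.* [8] derived a bulk formula for the nonquantized chiral flow of a classical stochastic drive induced by measurements. Energy estimates and analyticity of effective coefficients are standard in homogenization [9]. Schenker and Fröhlich [10] used related estimates to show that a localized particle acquires a diffusion constant proportional to the noise intensity. Our reduction of a classical chiral network to resistors follows Shimshoni and Auerbach [11].

*Model* – We use the model of Ref. [3]. Let $\eta=+1$ on the $A$ sublattice of $\mathbb Z^2$ and $\eta=-1$ on the $B$ sublattice. Set
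$$\mathbf e_1=-\mathbf e_3=(1,0),\qquad \mathbf e_2=-\mathbf e_4=(0,1),\qquad \mathbf e_5=0 .$$
Step $\ell\le4$ couples each $A$ site $a$ to $a+\mathbf e_\ell$ with amplitude $-J$, dividing the lattice into dimers. Step 5 applies the potential $\Delta\eta$ with $\Delta>0$. Independent on-site energies $\mu_{\mathbf r}$, uniform in $[-W,W]$, act in every step. We write $H_\ell$ for the single-particle Hamiltonian of step $\ell$, including disorder.

Each step lasts $\tau(1+\delta)$, where $J\tau=\pi/2$ and $\delta$ is drawn afresh and uniformly from $[-W_T,W_T]$. Equivalently, $1+\delta$ multiplies the Hamiltonian. This form also makes sense for $W_T>1$.

The upper half of a cylinder is initially filled with fermions. Let $Q_n$ be the charge crossing a vertical cut during cycle $n=0,1,\dots$, averaged over cuts, noise and disorder. We count it toward $-x$, the direction of the ideal edge current. The thermodynamic limit is taken first. We define
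$$Q(z,W_T)=(1-z)\sum_{n\ge0}z^nQ_n,\qquad Q^*=\lim_{z\to1^-}Q(z,W_T).\tag{1}$$
This is an average over about $1/(1-z)$ cycles. If $Q_n$ or its running mean converges, the limit is $Q^*$.

The noise-averaged evolution in step $\ell$ is
$$\mathcal F_\ell=\mathcal U_\ell\mathcal S_\ell,\qquad \mathcal U_\ell=e^{-i\tau\mathcal L_\ell},\qquad \mathcal S_\ell=\operatorname{sinc}(W_T\tau\mathcal L_\ell),\qquad \mathcal L_\ell=[H_\ell,\cdot\,],$$
with $\operatorname{sinc}t=\sin t/t$. Let $\langle O,O'\rangle$ be the disorder-averaged trace per site of $O^\dagger O'$. Let $(x_\ell,y_\ell)=-\tfrac12\mathbf e_\ell\,\eta$ be the position measured from the center of a dimer. Section I of the Supplemental Material (SM) shows that
$$Q_n=-\sum_{\ell=1}^5\big\langle x_\ell,\,u^{(n)}_\ell-u^{(n)}_{\ell-1}\big\rangle,\qquad u^{(n)}_\ell+y_\ell=\mathcal F_\ell\big(u^{(n)}_{\ell-1}+y_\ell\big),\tag{2}$$
where $u_0^{(0)}=0$ and $u_0^{(n+1)}=u_5^{(n)}$. Thus $Q_n$ is the transverse bulk current produced by a unit density gradient.

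*Disorder in the fifth step* – We start with the solvable version of the AFAI [2], in which disorder acts only during step 5. It includes the clean case $W=0$.

**Theorem 1.** *Let disorder of any strength act only in step 5, and put $s=\operatorname{sinc}(\pi W_T)$. Then*
$$Q_n=Q^*\Big[1-\tfrac12(1-s^2)s^{4n}\Big],\qquad Q^*=1-\frac{(1-s)^2}{2(1+s^2)} .\tag{3}$$

*Proof.* A hopping step rotates the Bloch vector of each dimer by $\pi(1+\delta)$. The sine of this angle averages to zero and its cosine to $-s$. Hence $\mathcal F_\ell\eta=-s\eta$ for $\ell\le4$, while $\mathcal F_5\eta=\eta$. It follows that $u^{(n)}_\ell=c_\ell\eta$. With $p=(1+s)/2$,
$$c_1=-sc_0,\quad c_2=-sc_1+p,\quad c_3=-sc_2,\quad c_5=c_4=-sc_3-p .\tag{4}$$
One cycle sends $c_0$ to $s^4c_0-p(1-s^2)$. In cycle $n$ we therefore have $c_0=-p(1-s^{4n})/(1+s^2)$. Equation (2) gives
$$Q_n=\tfrac12\big[(c_1-c_0)-(c_3-c_2)\big]=p\big[p-(1-s^2)c_0\big],$$
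which is Eq. (3). ∎

The proof applies to any symmetric noise distribution, with $s$ the mean of $\cos\pi\delta$. If each dimer has its own independent $\delta$, it also allows arbitrary density-density interactions in step 5. In that case averaging removes every coherence between occupation-number states, so the interactions have no effect.

At weak noise, $1-Q^*=\pi^4W_T^4/144+O(W_T^6)$. The deficit is $7\times10^{-5}$ at $W_T=0.1$, $6\times10^{-3}$ at $W_T=0.3$ and $5\times10^{-2}$ at $W_T=0.5$. Nothing singular happens at $W_T\approx0.535$, where Ref. [3] found a gap closing of the superoperator. That closing occurs in the sector of $A$–$B$ coherences, which the averaged state never enters.

The running mean obeys
$$1-\frac1N\sum_{n<N}Q_n=(1-Q^*)+\frac{Q^*(1-s^{4N})}{2(1+s^2)N}.\tag{5}$$
At weak noise this is of order $W_T^2$ until $N\sim W_T^{-2}$. It then falls as $1/(4N)$, with a coefficient independent of the noise. These are the scalings reported in Ref. [4], whose model uses one random coupling for all four steps of a cycle. Equation (5) shows that they do not imply quantization, since the decay stops at $N\sim W_T^{-4}$.

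*Two-dimensional disorder* – We now let disorder act in all five steps, as in Ref. [3]. Coherences then survive the noise average and couple to the populations, so Eq. (4) no longer applies.

**Theorem 2.** *Fix any $W\ge0$.*

*(a) Every sequence $z_k\to1$ has a subsequence along which $Q(z_k,W_T)$ converges for all $W_T>0$. The limit, called a plateau function, is real analytic on $(0,\infty)$.*

*(b) As $W_T\to\infty$, every plateau function tends to $\kappa^2/(1+\kappa^2)\in(0,\tfrac12]$. Here $\kappa$ is the effective conductivity of the square lattice with bond conductances*
$$\kappa_{ab}=\frac{2J^2}{2J^2+(\mu_a-\mu_b)^2}.\tag{6}$$

*(c) The values of $W_T$ at which $Q^*$ exists and is an integer have no accumulation point in $(0,\infty)$.*

*(d) If $W\le\Delta/2$ and $W_T>0$, then $Q(z,W_T)$ differs from its value at $W=0$ by at most $C(W_T)\,W$, uniformly in $z$.*

Parts (a), (b) and (d) are proved in SM Secs. II–IV. To obtain (c), suppose that such values accumulate. Any plateau function equals $Q^*$ at these points. By continuity it takes one fixed integer value on a convergent sequence of them. By analyticity it is constant, which contradicts (b). Large $W_T$ is thus only a tool in the proof, and the conclusion applies to arbitrarily weak noise.

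Part (c) excludes both quantized regions, $Q^*=1$ and $Q^*=0$, of the phase diagram proposed in Ref. [3] at $W_T>0$. That diagram rests on identifying the noisy plateau with an average over periodic drives whose random timings are frozen. The identification cannot be exact on any interval of $W_T$ where all the frozen drives pump the same integer. Part (d) shows that the plateau of Eq. (3) is also the weak-disorder limit of the full model.

*Weak noise* – Localization still protects the pump approximately. Let $U$ be the noiseless Floquet operator. We assume only that the mean-square displacement is bounded:
$$\sup_n\ \mathbb E\sum_{\mathbf r'}|\mathbf r'-\mathbf r|^2\,|\langle\mathbf r'|U^n|\mathbf r\rangle|^2\le\xi^2 ,\tag{7}$$
where $\mathbb E$ is the disorder average. Let $Q_\perp$ be the pumped charge when the right half is filled and current is counted toward $+y$. Put $Q_H=(Q+Q_\perp)/2$.

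**Theorem 3.** *Under assumption (7), the noiseless plateau $\nu$ exists, and the following hold.*

*(a) For all $0<z<1$ and $0\le W_T\le1$,*
$$|Q(z,W_T)-\nu|\le C\,(W_T^2+1-z),\tag{8}$$
*where $C$ depends only on $\xi$ and $\tau\max_\ell\|H_\ell\|$. This remains true if the steps have different noise amplitudes, each at most $W_T$.*

*(b) Every plateau function of $Q_H$ equals $\nu+o(W_T^2)$ as $W_T\to0$.*

The proof is in SM Sec. V. In the AFAI, $\nu$ is the winding number [2]. The constant in Eq. (8) does not grow with the observation time, even though noise delocalizes the bulk.

The exponent in (a) is optimal for the class it covers. Take $W=0$, so that $\xi=0$, and make only steps 1 and 2 noisy. The last two relations in Eq. (4) become $c_3=-c_2$ and $c_4=-c_3-1$. The fixed point is $c_0=-1/[2(1+s)]$, which gives
$$1-Q^*=\frac{1-s}{4(1+s)}=\frac{\pi^2W_T^2}{48}+O(W_T^4).$$
Part (b) identifies the source of any error of this order. It comes from the symmetric part of the transport tensor, that is, from anisotropic diffusion. Measuring in two perpendicular orientations removes it.

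*Discussion* – Timing noise turns the quantized AFAI pump into a transport coefficient that varies analytically with the noise amplitude. The integer is recovered as the noise vanishes, and the deviation can be small enough to resemble a stable phase in simulations.

Our results have three limitations. For disorder in all steps, we have not proved that the limit $z\to1$ exists. Theorems 2 and 3 do not need this, because they control every limit point. Localization is a hypothesis in Theorem 3, although Theorems 1 and 2 do not use it. Finally, we do not treat noise that is correlated between steps, including that of Ref. [4].

# Supplemental Material

We write $\epsilon=W_T$. Constants $C$ may change from line to line and never depend on $z$.

## I. Floquet superoperator and bulk response

Consider bounded, finite-range operators that depend on the disorder and are covariant under translations preserving the sublattices. Let $\mathscr H$ be their completion in the inner product [12]
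$$\langle O,O'\rangle=\tfrac12\sum_{\mathbf r=(0,0),(1,0)}\mathbb E\,(O^\dagger O')_{\mathbf r\mathbf r}.$$
Each matrix element satisfies $\mathbb E|O_{\mathbf r\mathbf r'}|^2\le2\|O\|^2$. The trace per site is cyclic, so each $\mathcal L_\ell$ is bounded and self-adjoint on $\mathscr H$.

Let $X,Y$ be the position operators. Both $X-x_\ell$ and $Y-y_\ell$ commute with $H_\ell$. The noise-averaged horizontal displacement in step $\ell$ is therefore $d_\ell=(\mathcal F_\ell^*-1)x_\ell$. It vanishes unless $\ell=1,3$, and is then a sum of traceless blocks on horizontal dimers.

Let $P_k$ project onto the rows $y\ge k$. Let $\Phi$ be the averaged evolution up to the start of step $\ell$ in cycle $n$. Since $P_0$ is constant on horizontal dimers, $\operatorname{Tr}d_\ell P_0=0$. The noise in different steps is independent, so on a cylinder of circumference $L_x$ this step contributes
$$-L_x^{-1}\,\mathbb E\operatorname{Tr}\big[d_\ell(\Phi P_0-P_0)\big]$$
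to $Q_n$. The map $\Phi$ has finite range and fixes the identity. Hence $\Phi P_0-P_0$ is supported within $O(n+1)$ rows of the interface, and the physical edges drop out.

Translation by $(1,1)$ converts the sum over rows at a fixed interface into a sum over interfaces at a fixed row. Moreover,
$$\sum_k(\Phi P_k-P_k)=\Phi Y-Y=:u^{(n)}_{\ell-1}\in\mathscr H .$$
The contribution is thus $-\langle x_\ell,(\mathcal F_\ell-1)u^{(n)}_{\ell-1}\rangle$. The recursion in Eq. (2) holds because $\mathcal F_\ell$ fixes $Y-y_\ell$. Since $y_\ell=0$ whenever $x_\ell\ne0$, the formula for $Q_n$ follows.

Averaging with the weights $(1-z)z^n$ gives
$$w_\ell:=u_{\ell-1}+y_\ell,\qquad u_\ell+y_\ell=\mathcal F_\ell w_\ell,\qquad u_0=zu_5,\qquad Q=-\sum_\ell\langle x_\ell,u_\ell-u_{\ell-1}\rangle .\tag{S1}$$
We measure the dissipation by
$$\mathcal E=\sum_\ell\big(\|w_\ell\|^2-\|\mathcal F_\ell w_\ell\|^2\big).$$

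## II. Analyticity in the noise amplitude

Allow $\epsilon$ to be complex. Then $\mathcal F_\ell=F(\mathcal L_\ell)$ with $F(\omega)=e^{-i\tau\omega}\operatorname{sinc}(\epsilon\tau\omega)$. Let $\omega_0=\max_\ell\|\mathcal L_\ell\|$.

**Lemma.** *Suppose that $|1-F|^2\le K(1-|F|^2)$ on $[-\omega_0,\omega_0]$ for some $K>0$. Then (S1) has a unique solution for $0<z<1$, and*
$$(1-z^2)\|u_5\|^2+\mathcal E\le2K,\qquad \sum_\ell\|u_\ell-u_{\ell-1}\|^2\le2K^2,\qquad |Q|\le K.\tag{S2}$$

*Proof.* Each $\mathcal F_\ell$ is a contraction, so $1-z\mathcal F_5\cdots\mathcal F_1$ is invertible. Expanding $\|u_{\ell-1}+y_\ell\|^2-\|u_\ell+y_\ell\|^2$ and summing over $\ell$ gives
$$(1-z^2)\|u_5\|^2+\mathcal E=2\operatorname{Re}\sum_\ell\langle y_\ell,u_{\ell-1}-u_\ell\rangle .$$
Now $u_{\ell-1}-u_\ell=(1-\mathcal F_\ell)w_\ell$, so the spectral theorem gives $\sum_\ell\|u_\ell-u_{\ell-1}\|^2\le K\mathcal E$. Also $\sum_\ell\|x_\ell\|^2=\sum_\ell\|y_\ell\|^2=\frac12$. The right side is therefore at most $\sqrt{2K\mathcal E}$. Hence $\mathcal E\le2K$, and all three bounds follow. ∎

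The function $(1-|F|^2)/\omega^2$ extends continuously to $\omega=0$, with value $\tau^2\operatorname{Re}(\epsilon^2)/3$. For real $\epsilon>0$ it is positive on all of $[-\omega_0,\omega_0]$. By compactness it stays bounded below in a complex disc around that $\epsilon$. The function $|1-F|^2/\omega^2$ is bounded above there. The lemma thus applies with a single $K$ on each such disc.

On the union of these discs, $Q(z,\cdot)$ is holomorphic and locally bounded, uniformly in $z$. Montel's theorem gives Theorem 2(a). The same argument applies to $Q_\perp$.

## III. Strong-noise limit

For $W=0$, Theorem 2(b) follows from Eq. (3). Fix $W>0$. We show that $Q\to\kappa^2/(1+\kappa^2)$ along every sequence with $\epsilon\to\infty$ and $z\to1$. This implies the statement for every plateau function.

For $\epsilon\ge1$,
$$|1-F|\le2\min(1,\epsilon\tau|\omega|),\qquad 1-|F|^2\ge C^{-1}\min(1,\epsilon^2\tau^2\omega^2).$$
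So $K$ can be chosen independent of $\epsilon$, and $\omega^2\le C(1-|F|^2)$ on $[-\omega_0,\omega_0]$. By (S2), the vectors $\mathcal L_\ell w_\ell$ and $u_\ell-u_{\ell-1}$ are bounded. Consequently
$$\|\mathcal L_mu_k\|\le C\quad\text{for all }m,k,\qquad \|u_5-u_0\|\le C\sqrt{1-z}.\tag{S3}$$

**1. Bounds on a bond.** Let $ab$ be a bond active in step $\ell$, with $a\in A$. For $m\ne\ell$, the sites $a,b$ lie in different blocks $D,D'$ of $H_m$. These are dimers if $m\le4$ and single sites if $m=5$. Let $\gamma_m$ be the distance between the spectra of the two blocks. It is positive almost surely.

The superoperator $\mathcal L_m$ acts within the block $O_{DD'}$, where its eigenvalues have modulus at least $\gamma_m$. In the Hilbert–Schmidt norm,
$$\gamma_m|O_{ab}|\le\|(\mathcal L_mO)_{DD'}\|_{\rm HS}.\tag{S4}$$

Condition on $\mu_a$ and $\mu_b$. The three $\gamma_m$ with $m\le4$ and $m\neq\ell$ depend on disjoint pairs of other sites, so they are independent. Each eigenvalue of a dimer increases with either on-site energy at a rate of at least $\frac12(1-W/\sqrt{J^2+W^2})$. Each of these $\gamma_m$ is therefore below $t$ with conditional probability at most $Ct$. Their maximum $\Gamma$ satisfies $\mathbb P(\Gamma<t)\le Ct^3$, so $\mathbb E\,\Gamma^{-5/2}<\infty$.

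Equations (S3), (S4) and Hölder's inequality now bound $(u_k)_{ab}$ in $L^{10/9}$ of the disorder. The identity
$$(\mathcal L_\ell O)_{ab}=(\mu_a-\mu_b)O_{ab}+J(O_{aa}-O_{bb})\tag{S5}$$
gives the same bound for $(u_k)_{aa}-(u_k)_{bb}$.

**2. Loss of coherence.** Let $m$ be the step preceding $\ell$, with $m=5$ if $\ell=1$. For $|\omega|\ge\gamma_m$ we have $|F(\omega)|\le|\omega|/(\epsilon\tau\gamma_m^2)$. Since $y_m$ is diagonal,
$$|(u_{\ell-1})_{ab}|\le\frac{\|(\mathcal L_mw_m)_{DD'}\|_{\rm HS}}{\epsilon\tau\gamma_m^2}.$$
The numerator is bounded in $L^2$, so this tends to zero in probability. By the $L^{10/9}$ bound, it also tends to zero in $L^1$.

**3. Classical limit.** Define the densities $\phi_\ell(\mathbf r)=y+(u_\ell)_{\mathbf r\mathbf r}$, where $\mathbf r=(x,y)$. The charge transferred from $a$ to $b$ is
$$I_{ab}=\phi_{\ell-1}(a)-\phi_\ell(a)=\phi_\ell(b)-\phi_{\ell-1}(b).$$
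Up to a constant, the dimer Hamiltonian is $h\sigma_z-J\sigma_x$ with $h=(\mu_a-\mu_b)/2$. Its level splitting is at least $2J$. On traceless matrices in this dimer, $\mathcal F_\ell$ is therefore the projection onto $h\sigma_z-J\sigma_x$, up to an error $O(1/\epsilon)$. The incoming coherence vanishes by step 2. Hence, up to an error tending to zero in $L^1$,
$$I_{ab}=p_{ab}\big[\phi_{\ell-1}(a)-\phi_{\ell-1}(b)\big],\qquad p_{ab}=\frac{J^2}{2(J^2+h^2)} .\tag{S6}$$

Up to translation there are finitely many differences of $\phi$ between neighboring sites or consecutive steps, and all are bounded in $L^{10/9}$. Pass to a subsequence on which they converge weakly. Linear relations are preserved, so the limits are the increments of a field $\phi_\ell(\mathbf r)$, defined up to one additive constant. This field has four properties:

- Its increments are stationary, and its mean slope is $(0,1)$.
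- It obeys (S6) exactly.
- It satisfies $\phi_4=\phi_0$. This follows from (S3), because step 5 preserves diagonal entries.
- Its increments are square integrable. The currents are bounded in $L^2$ by (S2), and $p_{ab}$ is bounded below.

Let $\bar I_x$ and $\bar I_y$ be its mean currents per bond toward $+x$ and $+y$. By (S1), $Q\to-\bar I_x$ along the subsequence.

**4. Resistor network.** Since $\phi_4=\phi_0$, the currents leaving each site sum to zero. There is thus a function $\psi$ on plaquettes such that
$$\psi_{\rm right}-\psi_{\rm left}=I_{ab}$$
across each directed bond $a\to b$. Its mean slope is $(\bar I_y,-\bar I_x)$.

At every site, the bonds of steps $1,2,3,4$ occur counterclockwise. Associate $\phi_\ell(\mathbf r)$ with the plaquette at $\mathbf r$ between bonds $\ell$ and $\ell+1$, counted modulo 4. Then $\phi_\ell$ and $\psi$ change by the same amount in each step. Their difference $V(\mathbf r)$ is therefore independent of $\ell$. In particular,
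$$\phi_{\ell-1}(a)=V(a)+\psi_{\rm right},\qquad \phi_{\ell-1}(b)=V(b)+\psi_{\rm left}.$$
Equation (S6) becomes Ohm's law,
$$I_{ab}=\kappa_{ab}\,[V(a)-V(b)],\qquad \kappa_{ab}=\frac{p_{ab}}{1-p_{ab}},$$
with the conductances of Eq. (6).

We now use the following standard result [13]. For stationary ergodic conductances bounded above and away from zero, the mean slope uniquely determines a potential with stationary, square-integrable increments that obeys Kirchhoff's law. The mean current is minus the effective conductivity matrix times that slope. The eigenvalues of this matrix lie between the bounds on the conductances.

The result applies to the sublattice-preserving translations, under which the disorder is ergodic. Square symmetry makes the matrix a scalar $\kappa$, with $J^2/(J^2+2W^2)\le\kappa\le1$. The mean slope of $V$ is $(-\bar I_y,\,1+\bar I_x)$, so
$$\bar I_x=\kappa\bar I_y,\qquad \bar I_y=-\kappa(1+\bar I_x).$$
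Thus $-\bar I_x=\kappa^2/(1+\kappa^2)$. This value does not depend on the subsequence, which proves Theorem 2(b). ∎

## IV. Weak-disorder limit

Fix $\epsilon>0$ and let $W\le\Delta/2$. A superscript 0 denotes the clean problem at the same $z$. By Eq. (4), $u^0_\ell$ is a uniformly bounded multiple of $\eta$. The difference $\rho_\ell=u_\ell-u_\ell^0$ obeys
$$\rho_\ell=\mathcal F_\ell\rho_{\ell-1}+\zeta_\ell,\qquad \rho_0=z\rho_5,\qquad \zeta_\ell=(\mathcal F_\ell-\mathcal F^0_\ell)w^0_\ell .$$
Here $\zeta_5=0$. For $\ell\le4$, $\zeta_\ell$ is a sum of traceless blocks of size $O(W)$ on the dimers of step $\ell$.

Put $\mathcal E'=\sum_\ell(\|\rho_{\ell-1}\|^2-\|\mathcal F_\ell\rho_{\ell-1}\|^2)$. As in the derivation of (S3), all $\|\rho_\ell-\rho_{\ell-1}\|$ and $\|\mathcal L_m\rho_k\|$ are at most $C(\sqrt{\mathcal E'}+W)$. Now $\gamma_5\ge\Delta$ on every bond. Equations (S4) and (S5) therefore give the same bound for the traceless dimer blocks of each $\rho_k$.

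The operator $\mathcal F_\ell^*\zeta_\ell$ also consists of traceless dimer blocks. Summing $\|\rho_\ell\|^2-\|\rho_{\ell-1}\|^2$ and using $\|\rho_0\|\le\|\rho_5\|$ gives
$$\mathcal E'\le\sum_\ell\Big(2\operatorname{Re}\langle\mathcal F_\ell^*\zeta_\ell,\rho_{\ell-1}\rangle+\|\zeta_\ell\|^2\Big)\le CW\big(\sqrt{\mathcal E'}+W\big).$$
Hence $\mathcal E'\le CW^2$, and (S1) gives $|Q-Q^0|\le CW$. This proves Theorem 2(d). ∎

## V. Weak-noise limit

**1. Conserved positions.** Write $\mathcal V_\ell=\mathcal U_\ell\cdots\mathcal U_1$, with $\mathcal V_0=1$ and $\mathcal V=\mathcal V_5$. Assumption (7) gives $\|U^nYU^{-n}-Y\|\le\xi$. At $\epsilon=0$, the solution of (S1) thus has $\|u_0\|\le\xi$ for all $z$. Following the usual coboundary argument [14], take a weak limit point as $z\to1$. This yields Hermitian $\bar u_\ell\in\mathscr H$ with
$$\bar u_\ell+y_\ell=\mathcal U_\ell\beta_\ell,\qquad \beta_\ell:=\bar u_{\ell-1}+y_\ell,\qquad \bar u_5=\bar u_0,\qquad\|\bar u_0\|\le\xi .$$
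By subtracting a projection, we may take $\bar u_0$ orthogonal to all vectors fixed by $\mathcal V$. Define $\bar v_\ell$ and $\alpha_\ell=\bar v_{\ell-1}+x_\ell$ in the same way from $X$. Set
$$\nu=-\sum_\ell\langle x_\ell,\bar u_\ell-\bar u_{\ell-1}\rangle=\sum_\ell\langle y_\ell,\bar v_\ell-\bar v_{\ell-1}\rangle .\tag{S7}$$
The second equality follows by summing $\langle\mathcal U_\ell\alpha_\ell,\mathcal U_\ell\beta_\ell\rangle=\langle\alpha_\ell,\beta_\ell\rangle$ over $\ell$.

**2. Proof of Theorem 3(a).** Now let $\rho_\ell=u_\ell-\bar u_\ell$. Then $w_\ell=\beta_\ell+\rho_{\ell-1}$, and
$$\mathcal U_\ell^{-1}\rho_\ell=\rho_{\ell-1}-(1-\mathcal S_\ell)w_\ell,\qquad \rho_0=z\rho_5-(1-z)\bar u_0 .\tag{S8}$$
The bounds $1-\operatorname{sinc}t\le t^2/6$ and $1+\operatorname{sinc}t\ge2/3$ give
$$(1-\mathcal S_\ell)(1+\mathcal S_\ell)^{-1}\le\epsilon^2\tau^2\mathcal L_\ell^2/4 .$$
This also holds if step $\ell$ has a smaller noise amplitude. Since $\mathcal E=\sum_\ell\langle w_\ell,(1-\mathcal S_\ell^2)w_\ell\rangle$, the Cauchy–Schwarz inequality yields
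$$\sum_\ell|\langle\beta_\ell,(1-\mathcal S_\ell)w_\ell\rangle|\le C\epsilon\sqrt{\mathcal E},\tag{S9}$$
and likewise with $\alpha_\ell$ in place of $\beta_\ell$.

We have $\|\rho_\ell\|=\|\mathcal S_\ell w_\ell-\beta_\ell\|$ and $\|\rho_{\ell-1}\|=\|w_\ell-\beta_\ell\|$. Squaring, subtracting and summing gives
$$\|\rho_5\|^2-\|\rho_0\|^2+\mathcal E=2\operatorname{Re}\sum_\ell\langle\beta_\ell,(1-\mathcal S_\ell)w_\ell\rangle .$$
By convexity, $\|\rho_0\|^2\le z\|\rho_5\|^2+(1-z)\xi^2$. Together with (S9), this implies
$$(1-z)\|\rho_5\|^2+\mathcal E\le C(\epsilon^2+1-z).\tag{S10}$$

Next take the inner product of the first equation in (S8) with $\alpha_\ell$. Use $\mathcal U_\ell\alpha_\ell=\bar v_\ell+x_\ell$ and sum over $\ell$. The terms containing $\bar v$ telescope, leaving
$$Q-\nu=\sum_\ell\langle\alpha_\ell,(1-\mathcal S_\ell)w_\ell\rangle+(1-z)\langle\bar v_0,\rho_5+\bar u_0\rangle .\tag{S11}$$
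Equations (S9) and (S10) now give Eq. (8). Setting $\epsilon=0$ shows that $\nu$ is the noiseless plateau. ∎

**3. Proof of Theorem 3(b).** Let $g=\epsilon^2$ be small and $1-z\le g$. Below, $O(\cdot)$ is uniform in $z$, and $o(1)$ refers to $z\to1$ at fixed $g$.

Put $\lambda_\ell=\tau\mathcal L_\ell/\sqrt6$. As functions of $\mathcal L_\ell$, we have $1-\mathcal S_\ell=g\lambda_\ell^2(1+O(g))$. Equation (S10) then bounds $\|\lambda_\ell w_\ell\|$, and we can write
$$(1-\mathcal S_\ell)w_\ell=g\lambda_\ell f_\ell,\qquad f_\ell=\lambda_\ell w_\ell+O(g),\qquad \|f_\ell\|\le C .$$
Define $\Lambda:\mathscr H\to\mathscr H^5$ by $(\Lambda O)_\ell=\lambda_\ell\mathcal V_{\ell-1}O$. Let $\hat\alpha=(\lambda_\ell\alpha_\ell)_\ell$ and $\hat\beta=(\lambda_\ell\beta_\ell)_\ell$. Iterating (S8) gives
$$f=\hat\beta+\Lambda\rho_0+O(g),\qquad (1-z\mathcal V)\rho_0=-gz\mathcal V\Lambda^*f-(1-z)\bar u_0 .$$
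By the mean ergodic theorem and our choice of $\bar u_0$, we have $(1-z)(1-z\mathcal V)^{-1}\bar u_0\to0$. Therefore
$$(1+gG_z)f=\hat\beta+O(g)+o(1),\qquad G_z=\tfrac12\Lambda\,\frac{1+z\mathcal V}{1-z\mathcal V}\,\Lambda^* .$$
The operator $G_z$ is independent of $g$ and has nonnegative real part. So $R=(1+gG_z)^{-1}$ is a contraction, and (S11) becomes
$$Q-\nu=g\langle\hat\alpha,R\hat\beta\rangle+O(g^2)+o(1).$$
For $Q_\perp$, the roles of $X$ and $Y$ are exchanged and the sign is reversed. By (S7), its noiseless value is also $\nu$. Hence
$$Q_H-\nu=\tfrac g2\operatorname{Re}\langle\hat\alpha,(R-R^*)\hat\beta\rangle+O(g^2)+o(1).$$

The Sz.-Nagy dilation theorem [15] states that a strongly continuous contraction semigroup is the compression of a unitary group on a larger Hilbert space. Thus $e^{-tG_z}$, $t\ge0$, is the compression of $e^{-itB_z}$ for some self-adjoint $B_z$. Taking the Laplace transform shows that $R$ is the compression of $(1+igB_z)^{-1}$. The spectral theorem then gives
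$$Q_H-\nu=g\int\frac{gt}{1+g^2t^2}\,dm_z(t)+O(g^2)+o(1).$$
Here $m_z$ is the imaginary part of the spectral measure of $B_z$ between $\hat\alpha$ and $\hat\beta$. It is independent of $g$, and its total variation is at most $\|\hat\alpha\|\|\hat\beta\|$.

Given a sequence $z_k\to1$ that defines a plateau function, pass to a subsequence on which $m_{z_k}$ converges vaguely to a finite signed measure $m$. The integrand is continuous and vanishes at infinity, so the plateau function equals
$$\nu+g\int\frac{gt}{1+g^2t^2}\,dm(t)+O(g^2).$$
By dominated convergence, the integral tends to zero as $g\to0$. The plateau function is therefore $\nu+o(W_T^2)$. ∎
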